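# Outerplanar metrics in optimal time, and smallest and narrowest realizations of Kalmanson metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Pylyavskyy and Tan decide in $O(k^5)$ time whether a metric on $k$ points is realized by an outerplanar graph with Steiner vertices. We characterize these metrics and solve the problem in optimal $O(k^2)$ time, returning a realization with the fewest edges. More generally, every Kalmanson metric has a realization in the disc that simultaneously minimizes the number of edges and the branchwidth. We find its graph in $O(k^2)$ time and its $m$ edge lengths in $O(km)$ time. We also determine exactly when prescribed paths can be made the unique shortest paths of a realization.

## 1. Introduction

Let $D$ be a metric on a set $T$ of $k\ge3$ terminals. A *realization* of $D$ is a graph with nonnegative edge lengths whose vertex set contains $T$ and whose distances on $T$ equal $D$. It is an *Okamura–Seymour (OS) realization* if it is drawn in a disc with $T$ on the boundary. A cyclic order of $T$ is a *Kalmanson order* if
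$$D(s,u)+D(t,v)\ge\max\{D(s,t)+D(u,v),\ D(s,v)+D(t,u)\}\tag{1}$$
whenever $s,t,u,v$ occur in this order. These are exactly the boundary orders of OS realizations [HLST, CO].

Terminal pairs $(s,t)$ and $(u,v)$, with repetitions allowed, *repel* if
$$D(s,t)+D(u,v)<\max\{D(s,u)+D(t,v),\ D(s,v)+D(t,u)\}.$$
A *path structure* designates a path $P_{st}$ for each terminal pair, with $P_{tt}$ trivial, so that any two of the paths are disjoint or meet in a common subpath.

### Previous results

The best previous results that we know are due to Chen, Pylyavskyy and Tan [CPT].

- Outerplanar realizability can be decided, and a realization found, in $O(k^5)$ time. It has no characterization by submetrics of bounded size.
- For a prescribed order, the OS realizations with the fewest edges are described by one medial template. The template and the edge lengths can be found in polynomial time, with no exponent stated. The lengths come from a linear program.
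- A path structure in a disc graph, with terminals in a Kalmanson order, consists of shortest paths for some nonnegative lengths realizing $D$ if and only if repelling pairs have disjoint paths. Ties are allowed, and the proof is by duality.

Recognizing metrics of general planar graphs is NP-hard [DKK+].

### New results

Fix a Kalmanson order $t_1,\dots,t_k$, drawn anticlockwise, with indices modulo $k$. *Gap* $i$ is a boundary point between $t_i$ and $t_{i+1}$. The gaps are the vertices of the *gap polygon*. A *chord* $pq$ joins two distinct gaps. Two chords *cross* if their ends are distinct and alternate. They are *disjoint* if they neither cross nor share an end.

Let $\delta_{pq}(s,t)$ be $1$ if $pq$ separates $s$ from $t$, and $0$ otherwise. By [BD, CFT], there is a unique decomposition $D=\sum\mu(pq)\,\delta_{pq}$, where
$$2\mu(pq)=D(t_p,t_q)+D(t_{p+1},t_{q+1})-D(t_p,t_{q+1})-D(t_{p+1},t_q)\ge0.\tag{2}$$
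The *chords of $D$* are those with $\mu(pq)>0$. The bipartitions of $T$ that they define are the same for every Kalmanson order.

The *load* of a side or diagonal of the gap polygon is one plus the largest number of pairwise disjoint chords of $D$ that cross it. The *width* of a triangulation is its largest load. Let $w(D)$ be the least width of a triangulation.

**Theorem 1.** *The following are equivalent.*

1. *$D$ has an outerplanar realization.*
2. *$D$ has a Kalmanson order, and has a realization with no $K_4$ minor.*
3. *For some Kalmanson order (and then for all), the gap polygon has a triangulation in which no diagonal is crossed by two disjoint chords of $D$.*

*These conditions can be tested in $O(k^2)$ time, which is optimal. If they hold, an outerplanar realization with the fewest edges among all OS realizations can be computed, with its lengths, in $O(k^2)$ time.*

Outerplanarity is the case $\beta=2$ of the next theorem.

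**Theorem 2.** *Suppose $D$ has a Kalmanson order. Over all OS realizations, in all boundary orders, let $m$ be the least number of edges and let $\beta$ be the least value of $\max\{2,\text{branchwidth}\}$. Then $\beta=\max\{2,w(D)\}$ and $m<4\beta k$, and one realization attains both minima.*

*The numbers $m$ and $\beta$, the graph of this realization, and its medial template can be computed in $O(k^2)$ time. Realizing lengths on the graph of any arrangement of the template can be computed in $O(km)$ time. They are half-integral if $D$ is integral.*

The full construction therefore takes optimal time for bounded $\beta$ and $O(k^3)$ time in general. We do not know whether the lengths can always be found in quadratic time. Running times count arithmetic operations and comparisons.

**Theorem 3.** *Let $G$ be drawn in a disc with $T$ on the boundary in a Kalmanson order of $D$. Fix a path structure in $G$.*

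*(a) If repelling pairs have disjoint paths, then the explicit lengths (6) below realize $D$ and make every $P_{st}$ a shortest path. They are half-integral if $D$ is integral.*

*(b) There are positive lengths that realize $D$ and make every $P_{st}$ the unique shortest $s$–$t$ path if and only if two pairs have disjoint paths exactly when they repel.*

**Sources of ideas.** Repelling pairs and the template of a metric come from [CPT], although our proofs do not use the theorems of that paper. Peeling boundary edges comes from electrical networks [CGV, CIM]. Writing lengths as sums of cuts is classical [HST]. The rule in Section 3 is a circular relative of Tiskin's seaweed combing [Ti]. Section 5 adapts the closure idea behind the loose tangles of Oum and Seymour [OuS].

## 2. Preliminaries

A Kalmanson order can be found, or shown not to exist, in $O(k^2)$ time [CFT]. We fix one.

### Chains

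Number the terminals and gaps by *positions* in $\mathbb Z_{2k}$: terminal $t_i$ is at $2i-1$ and gap $i$ is at $2i$. Put $\varepsilon(x)=1$ if position $x$ is a gap, and $\varepsilon(x)=0$ otherwise.

A chord *separates* two positions if they lie in different open arcs between its ends. A *chain* from $x$ to $y$ is a set of pairwise disjoint chords, each separating $x$ from $y$. For a set $H$ of chords, let $n_H(x,y)$ be the largest size of such a chain in $H$. Define $b_H(x,x)=0$ and
$$b_H(x,y)=2n_H(x,y)+\varepsilon(x)+\varepsilon(y)\qquad(x\ne y).$$

**Lemma 4.** *Let $H$ be the set of chords of $D$.*

*(a) Two terminal pairs on opposite sides of a chord of $H$ repel. In any realization, shortest paths of repelling pairs are disjoint.*

*(b) For $x\neq y$ there are $n_H(x,y)+1$ pairwise repelling pairs, each with a terminal on each closed arc between $x$ and $y$. If $x,y$ are gaps and $n_H(x,y)\ge1$, these can be taken to include $(x-1,x+1)$ and $(y-1,y+1)$.*

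*Proof.* (a) Name the pairs $(s,t)$ and $(u,v)$ in cyclic order. Then $D(s,u)+D(t,v)-D(s,t)-D(u,v)$ is twice the total weight of the chords separating the two pairs, so it is positive. If two shortest paths meet, switching them at a common vertex shows that their pairs do not repel.

(b) A chain of size $n$ cuts the disc into $n+1$ regions. In each middle region choose one terminal from each of its two boundary arcs. In the region of $x$ choose $(x,x)$ if $x$ is a terminal, and $(x-1,x+1)$ otherwise. If $n\ge 1$, do the same at $y$. Now apply (a). ∎

### Templates and arrangements

Place a *slot* between every two consecutive positions. A *template* $\Phi$ is a perfect matching of the $2k$ slots, and its pairs are *strands*. Let $\operatorname{cr}(\Phi)$ be the number of crossing pairs of strands. Let $d_\Phi(x,y)$ be the number of strands separating positions $x$ and $y$. This function satisfies the triangle inequality and (1), since the contribution of each strand does. Also $d_\Phi(x,y)\equiv x-y\pmod2$.

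Suppose the two slots next to position $s$ belong to different strands. If these strands cross, let $\Phi^s$ be obtained by exchanging their ends at these two slots. This lowers $\operatorname{cr}$ by one. If they do not cross, put $\Phi^s=\Phi$. In both cases $d_{\Phi^s}(x,y)=d_\Phi(x,y)$ for $x,y\ne s$, and
$$d_{\Phi^s}(s,y)=\max\{d_\Phi(s-1,y),\,d_\Phi(s+1,y)\}-1\qquad(y\ne s).\tag{3}$$
Indeed, the two strands of $\Phi^s$ next to $s$ do not cross, so they do not both separate $s$ from $y$.

An *arrangement* of $\Phi$ draws the strands as simple curves with no triple points. Two curves cross once if their ends alternate, and are disjoint otherwise. Colour the cells alternately, with terminals in black cells and gaps in white cells. The *graph* of the arrangement has a vertex for each black cell and an edge through each crossing point. It has $\operatorname{cr}(\Phi)$ edges.

We use three standard facts.

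**(A1)** Any positions $x,y$ are joined by a curve that avoids the crossing points and meets the strands exactly $d_\Phi(x,y)$ times. This is the partial cube property of the cell graph [E].

**(A2)** There is a position whose two slots belong either to one strand, or to two strands that cross each other before meeting any other strand.

To see this, take a strand $\alpha$ cutting off a shortest arc. Every curve in the region cut off runs from the arc to $\alpha$. If two of them cross there, use the first crossing in a sweep of these pseudolines [F]. Otherwise use $\alpha$ and the first such curve, or $\alpha$ alone if there is none.

**(A3)** Every connected disc graph with boundary terminals can be transformed into the graph of an arrangement by deleting loops and nonterminal leaves, series and parallel reductions, and $Y$–$\Delta$ exchanges [CGV, CIM].

None of these moves adds to the number of edges, and each can preserve terminal distances. Before replacing a triangle by a $Y$, shorten its sides to satisfy the triangle inequality.

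## 3. The template in quadratic time

A chord with ends at positions $s-r$ and $s+r$, where $1\le r\le k/2$, has *radius* $r$ and *centre* $s$. For a diameter, either centre may be used.

**Lemma 5.** *Let $k\ge 2$, and let $c\notin H$ have radius $r$ and centre $s$. Suppose $H$ contains every chord of radius less than $r$. Then*

*(a) $b_{H\cup\{c\}}(x,y)=b_H(x,y)$ for $x,y\ne s$;*

*(b) $b_H(s,y)=\max\{b_H(s-1,y),\,b_H(s+1,y)\}-1$ for $y\ne s$.*

*Proof.* In this proof we write chords as pairs of positions.

(a) Take a chain from $x$ to $y$ that contains $c$. By symmetry assume $s-r<x<s$. Replace each of its chords $(u,v)$ with $s-r\le u<x<v\le s+r$ by $(u,2x-u)$. The new chords are nested around $x$, lie in $[s-r,s+r]$, and have radii less than $r$. This gives a chain of the same size in $H$.

(b) In a chain from $s\pm1$ to $y$, all but at most $\varepsilon(s)$ chords separate $s$ from $y$. Hence $b_H(s,y)\ge b_H(s\pm1,y)-1$.

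For the converse, take a largest chain $c_1,\dots,c_n$ from $s$ to $y$, ordered from $s$. Let $j\ge0$ be largest such that $c_1,\dots,c_j$ use the $j$ nearest gaps on each side of $s$. Put $\rho=2j-1+\varepsilon(s)$, so that $c_j=(s-\rho,s+\rho)$ if $j>0$. Since $c\notin H$ and $\rho\equiv r\pmod 2$, we have $\rho\le r-2$.

One of the arcs $[s-\rho,s+\rho+2]$ and $[s-\rho-2,s+\rho]$ contains neither $y$ nor an end of $c_{j+1},\dots,c_n$. For $j<n$ this follows from the choice of $j$. For $j=n$ it follows from $2(\rho+2)\le k$.

By symmetry let it be the first arc. Replace $c_1,\dots,c_j$ by the $j+\varepsilon(s)$ chords centred at $s+1$ within that arc. Their radii are at most $\rho+1<r$, so they lie in $H$. We obtain a chain of size $n+\varepsilon(s)$ from $s+1$ to $y$. Therefore $b_H(s+1,y)\ge b_H(s,y)+1$. ∎

**Proposition 6.** *Given $H$, one can compute in $O(k^2)$ time a template $\Phi$ and a chord set $H^+\supseteq H$ such that*
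$$d_\Phi=b_H=b_{H^+}\qquad\text{and}\qquad |H^+|=\operatorname{cr}(\Phi).$$

*Proof.* Initially let $\Phi$ match antipodal slots, and let $J$ and $J^+$ contain all chords. Then $d_\Phi=b_J=b_{J^+}$, since each is the distance in the cycle $\mathbb Z_{2k}$. Also $|J^+|=\operatorname{cr}(\Phi)=\binom k2$.

Process the chords $c\notin H$ in order of nonincreasing radius. If $c$ has centre $s$, delete $c$ from $J$ and replace $\Phi$ by $\Phi^s$. If $\Phi$ changed, also delete $c$ from $J^+$.

The template $\Phi^s$ is defined because $d_\Phi(s-1,s+1)=b_J(s-1,s+1)>0$ before the step. Indeed, either $s\pm1$ are distinct gaps, or $c$ has even radius and $J$ still contains all chords of radius one.

By Lemma 5 and (3), each step preserves $d_\Phi=b_J=b_{J^+}$. It also preserves $|J^+|=\operatorname{cr}(\Phi)$, and it takes constant time. At the end $J=H$, and we put $H^+=J^+$. ∎

The table of $d_\Phi$ can also be filled in $O(k^2)$ time, since consecutive entries of a row differ by one strand.

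## 4. Edge lengths by peeling

In this section $k\ge1$, chord weights may vanish, and several terminals may share a vertex.

**Proposition 7.** *If $d_\Phi\ge b_H$, then $|H|\le\operatorname{cr}(\Phi)$.*

*Suppose also that $|H|=\operatorname{cr}(\Phi)$. Given an arrangement of $\Phi$ and weights $\mu:H\to\mathbb R_{\ge0}$, one can compute lengths on its graph with terminal distances $D=\sum_{c\in H}\mu(c)\delta_c$ in $O(k(k+\operatorname{cr}\Phi))$ time. Each length is a nonnegative integer combination of the weights.*

*Proof.* We induct on $k+\operatorname{cr}(\Phi)$. For $k=1$ there are no chords or edges.

Each reduction below either removes one strand and no chord, or removes one crossing and lowers the number of chords by at most one. This proves the inequality, and shows that equality passes to the smaller instances. When equality holds, each reduction takes $O(k)$ time. For this we store the crossings along each strand, and the chords at each gap, in ordered doubly linked lists.

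Write $d=d_\Phi$, and let $s$ be a position given by (A2).

**Case 1: both slots belong to one strand.** Then $b_H(s-1,s+1)=0$. So $s$ is a gap at which no chord ends, and its two neighbouring terminals share a vertex. Delete the strand and the gap, and identify these terminals.

In the other cases, remove the crossing next to $s$. This gives an arrangement of $\Phi'=\Phi^s$. Write $d'=d_{\Phi'}$.

**Case 2: $s$ is a terminal.** The crossing is a pendant edge at $s$, and its removal contracts that edge. Let $H'$ be $H$ without the chord cutting off this terminal. Lemma 5(b) with $r=1$, together with (3), gives $d'\ge b_{H'}$. Recurse, and give the pendant edge the weight of the removed chord.

From now on $s$ is a gap. Rotate so that $s=0$, and number the positions $0,\dots,2k-1$. The crossing is an edge $e=t_1t_k$, and its removal deletes $e$.

**Case 3: $d'(0,2q)=0$ for some gap $q\ne0$.** Then $\Phi'$ splits into templates on positions $1,\dots,2q$ and $2q,\dots,2k-1$, and $e$ is a bridge between their graphs.

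We have $d(1,2q)\le1$ and $d(2k-1,2q)\le1$, so no chord of $H$ separates gap $q$ from $t_1$ or from $t_k$. Thus every chord other than $0q$ has both ends in $\{1,\dots,q\}$ or both in $\{q,\dots,k-1\}$. Both smaller instances inherit the hypothesis. Recurse on them, and give $e$ length $\mu(0q)$.

**Case 4: otherwise.** By parity,
$$d'(0,y)\ge1+\varepsilon(y)\qquad(y\ne0).\tag{4}$$

Call $pq\in H$ *inner* if $0<p<q<k$. It *encloses* a position $z$ if $2p<z<2q$, and a chord $p'q'$ if $p<p'<q'<q$. A *tower over $z$* is a sequence $e_1,\dots,e_n$ of inner chords, each enclosing $z$ and the next chord.

Call an inner chord *forced* if it is the first chord of a tower of some size $n$, over some $z$, with
$$d'(0,z)\le2n+\varepsilon(z)-1.\tag{5}$$
Let $F$ be the set of forced chords and let $Q=\{q:0q\in H\}$. Each $pq\in F$ has four properties.

- **(F1)** No inner chord encloses $pq$.
- **(F2)** $Q\subseteq[p,q]$.
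- **(F3)** $[p,q]$ meets $[p',q']$ for every $p'q'\in F$.
- **(F4)** Every inner chord $p'q'$ with $p'\le p<q\le q'$ is forced.

By (5), both $d(1,z)$ and $d(2k-1,z)$ are at most $2n+\varepsilon(z)$. A violation of (F1) or (F2) would extend the tower to a chain of size $n+1$ from $z$ to $t_1$ or $t_k$, contradicting $d\ge b_H$. A violation of (F3) would join two towers into a chain of size $n+n'$ from $z$ to $z'$. This is impossible, since (5) gives $d(z,z')\le2(n+n')+\varepsilon(z)+\varepsilon(z')-2$. For (F4), replace the first chord of the tower.

Form $H'$ by replacing each $pq\in F$ with the two chords $0p$ and $0q$. Add $\mu(pq)$ to the weight of each, merging repeated chords.

*Step 1: $d'\ge b_{H'}$.* A chain in $H'$ from $0$ to $y$ is either empty or a tower over $y$ whose first chord is not forced. So (4) and parity give $d'(0,y)\ge b_{H'}(0,y)$.

Now take a chain in $H'$ between nonzero positions $x$ and $y$. If it lies in $H$, we are done. Otherwise, by reflection, assume it contains $0p$ with $pq\in F$, $p<q$ and $x<2p<y$.

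Its other chords lie in $H\setminus F$. They form a tower of size $g\ge0$ over $x$, strictly left of gap $p$, and a tower $f_1,\dots,f_h$ of size $h\ge0$ over $y$, strictly right of gap $p$. We must show that
$$d'(x,y)\ge2(g+h+1)+\varepsilon(x)+\varepsilon(y).$$
Let $pq=e_1,\dots,e_n$ be a tower over $z$ that satisfies (5).

Suppose first that $z\le y$. The towers over $x$ and $z$ together form a chain in $H$. Inequality (1) for $0,x,z,y$ gives
$$\begin{aligned}d'(x,y)&\ge d'(x,z)+d'(0,y)-d'(0,z)\\&\ge\bigl(2(g+n)+\varepsilon(x)+\varepsilon(z)\bigr)+\bigl(2h+\varepsilon(y)+1\bigr)-\bigl(2n+\varepsilon(z)-1\bigr),\end{aligned}$$
which is the required bound.

Suppose next that $y<z$. It suffices to find a tower of size $h+1$ over $y$ starting with $e_1$. Together with the tower over $x$, it forms a chain of size $g+h+1$ in $H$.

Starting with $i=1$, we maintain that $e_i$ encloses $y$ and, if $i\le h$, that its left end is smaller than that of $f_i$.

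- If $i=h+1$, take $e_1,\dots,e_i$.
- If the right end of $f_i$ is smaller than that of $e_i$, take $e_1,\dots,e_i,f_i,\dots,f_h$.
- Otherwise $f_i$ encloses $z$. Since $f_1$ is not forced, the sequence $f_1,\dots,f_i,e_{i+1},\dots,e_n$ is not a tower over $z$. Hence $i<n$, and the left end of $e_{i+1}$ is at most that of $f_i$. The invariant therefore holds for $i+1$.

This completes Step 1.

*Step 2: distances.* Let $D'$ be the distance function of the weighted set $H'$. Realize $D'$ recursively and give $e$ length $D(t_1,t_k)$. For $i<j$,
$$D'(t_i,t_j)=D(t_i,t_j)+2\sum_{pq\in F:\ i\le p<q<j}\mu(pq).$$
By the triangle inequality, no terminal distance in the resulting graph is smaller than $D$. It remains to find a path of length $D(t_i,t_j)$ when some forced $pq$ has $i\le p<q<j$.

By (F3), $D'(t_i,t_1)=D(t_i,t_1)$ and $D'(t_k,t_j)=D(t_k,t_j)$. By (F2), every chord of $H$ at gap $0$ separates $\{t_1,t_i\}$ from $\{t_j,t_k\}$. By (F1), no inner chord encloses both $t_i$ and $t_j$. Summing over chords gives
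$$D(t_i,t_1)+D(t_1,t_k)+D(t_k,t_j)=D(t_i,t_j).$$
So a route through $e$ has the required length.

*Step 3: counting chords.* If $F=\varnothing$, then $H'=H$. Otherwise let $L$ and $R$ be the sets of left and right ends of forced chords.

List $F$ lexicographically. By (F1) both ends are nondecreasing along the list. Hence $|F|\le|L|+|R|-1$, with equality only if consecutive chords share an end.

By (F2) and (F3), $\max L\le\min R$ and $Q\subseteq[\max L,\min R]$. So the gaps in $L\setminus\{\max L\}$ and $R\setminus\{\min R\}$ give $|L|+|R|-2$ distinct new chords. It follows that $|H'|\ge|H|-1$.

*Step 4: finding $F$.* If $|H|=\operatorname{cr}(\Phi)$, induction gives $|H'|\le|H|-1$, so equality holds in Step 3. Thus $F\neq\varnothing$, consecutive forced chords share an end, $\max L=\min Q$, and $\min R=\max Q$.

By (F4), the following walk lists $F$. Start with the inner chord having right end $\max Q$ and least left end. From $pq$, go to the next inner chord $pq'$ with $q'>q$, if there is one. If there is none, stop when $p=\min Q$, and otherwise go to the next inner chord $p'q$ with $p'>p$.

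The walk has $O(k)$ steps. At each gap $p\in L\cup R$, the removed chords are consecutive in the list and adjacent to the place of $0p$. So these lists can be updated, and the list at $0$ rebuilt, in $O(k)$ total time. ∎

## 5. A narrowest triangulation in quadratic time

Let $H$ be the set of chords of $D$, and let $\Phi$ and $H^+$ be given by Proposition 6. For $0\le i<j\le k$, write $[i,j]$ for the *interval* $\{t_{i+1},\dots,t_j\}$, and put
$$\lambda[i,j]=\tfrac12 d_\Phi(2i,2j).$$
This is the load of $ij$, except that $\lambda(T)=0$.

A *bracketing* is a rooted binary tree with leaves $t_1,\dots,t_k$ in order. Its nodes are intervals. The nonroot nodes give the sides and diagonals of a triangulation, and every triangulation arises this way by rooting its dual tree. So $w(D)$ is the least $w$ for which some bracketing has $\lambda\le w$ at every node.

For intervals $I\subseteq J$, write $I\preceq J$ if $\lambda(I)\le\lambda(K)$ for every interval $K$ with $I\subseteq K\subseteq J$.

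**Lemma 8.**

*(a) If $I\preceq J$ and an interval $K\subseteq J$ meets $I$, then $I\cap K\preceq K$.*

*(b) The relation $\preceq$ is transitive.*

*(c) Let $A$, $B$ and $A\cup B$ be intervals. If $I\preceq A\cup B$ and $I$ lies in neither $A$ nor $B$, then $I$ can be partitioned in $O(k)$ time into intervals $I_1\preceq A$ and $I_2\preceq B$.*

*Proof.* (a) If $I\cap K\subseteq M\subseteq K$, then (1) gives
$$\lambda(I\cap K)=\lambda(I\cap M)\le\lambda(M)+\lambda(I)-\lambda(I\cup M)\le\lambda(M).$$

(b) If $I\preceq J\preceq J'$ and $I\subseteq K\subseteq J'$, then $\lambda(I)\le\lambda(J\cap K)\le\lambda(K)$ by (a).

(c) By symmetry write $I=[p,q]$, $I\cap A=[p,y]$ and $I\cap B=[x,q]$, with $p<x\le y<q$. Choose $h\in\{x,\dots,y\}$ minimizing $\lambda[p,h]+\lambda[h,q]$. For $h<h'\le y$, minimality and (1) give
$$\lambda[p,h]+\lambda[h,q]\le\lambda[p,h']+\lambda[h',q],$$
$$\lambda[p,h]+\lambda[h',q]\le\lambda[p,h']+\lambda[h,q].$$
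Adding these shows $[p,h]\preceq I\cap A$. Symmetrically, $[h,q]\preceq I\cap B$. Apply (a) and (b). ∎

**Proposition 9.** *The number $w(D)$ and a bracketing attaining it can be computed in $O(k^2)$ time.*

*Proof.* First fix $w\ge1$. Let $\mathcal F_1$ consist of the singletons. Let $\mathcal F_{n+1}$ consist of the maximal intervals $C$ such that $\lambda(C)\le w$ and $C\subseteq A\cup B$ for some $A,B\in\mathcal F_n$, possibly equal. For each $C$ record such a pair, chosen so that $A\cup B$ is an interval. Maximality gives $C\preceq A\cup B$.

If a bracketing of width at most $w$ exists, then by induction each of its nodes with at most $n$ leaves lies in a member of $\mathcal F_n$. Hence $T\in\mathcal F_k$.

Conversely, every interval $I\preceq C\in\mathcal F_n$ has a bracketing of width at most $w$. Indeed, $\lambda(I)\le w$, and $I$ is a singleton if $n=1$. If $n>1$, then $I\preceq A\cup B$ for the recorded pair. Either $I\preceq A$, or $I\preceq B$, or Lemma 8(c) splits $I$. In each case we recurse at level $n-1$. Starting from $T\in\mathcal F_k$, this makes at most $k$ calls per level and $k-1$ splits in total, so it takes $O(k^2)$ time.

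To compute $\mathcal F_{n+1}$, let $\varphi(i)$ be the largest $j$ such that $[i,j]$ lies in a member of $\mathcal F_n$, and put $\varphi(k)=k$. An interval $[i,j]$ lies in a union of two members exactly when $j\le\varphi(\varphi(i))$. For each $i$, find the largest such $j$ with $\lambda[i,j]\le w$, using a table prepared once in $O(k^2)$ time. Keep the maximal intervals found. Each level takes $O(k)$ time.

It remains to find the least feasible $w$. Call an interval *covered* if it lies in a member of some $\mathcal F_n$. By the above, $w$ is feasible exactly when $T$ is covered. The covered intervals form the least family that contains the singletons, is closed under subintervals, and contains each interval with $\lambda\le w$ that is a union of two of its members. This family grows with $w$, so we build it incrementally.

Start with $w=1$ and $\varphi(i)=\min\{i+1,k\}$. Put a pair $i<j$ into bucket $\lambda[i,j]$ when $j\le\varphi(\varphi(i))$ first holds. Repeatedly remove a pair $(i,j)$ from a bucket of index at most $w$, and set $\varphi(i')=j$ for $i'=i,i+1,\dots$ as long as $\varphi(i')<j$. Keep these buckets in one queue, and increase $w$ when it is empty. Stop when $\varphi(0)=k$.

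Each pair enters a bucket at most once. When $\varphi(i')$ increases, $\varphi\circ\varphi$ needs updating only at $i'$ and on $\varphi^{-1}(i')$, which we keep as a linked list. On that list it strictly increases. All values are nondecreasing and at most $k$, so the total time is $O(k^2)$. ∎

## 6. Proof of Theorem 2

Put $w=w(D)$. Recall that a branch decomposition is a cubic tree whose leaves are the edges of the graph. Each tree edge splits the graph edges into two sets, and its order is the number of vertices incident with both sets. The branchwidth is the least possible maximum order.

**Construction.** We draw an arrangement of $\Phi$ from the boundary inwards, following an optimal bracketing. A node $[i,j]$ keeps an ordered list of the $2\lambda[i,j]\le2w$ strands that have exactly one slot between gaps $i$ and $j$.

To combine two children, call a strand *common* if it is in both lists. Use adjacent exchanges to move the common strands to the right end of the left list and to the left end of the right list. Then sort the common strands of the left list into the reverse of their order in the right list. Exchange only pairs that are out of order, and draw each exchange as a crossing. Finally join the two halves of each common strand without further crossings.

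Every crossing made at a node involves a strand completed at that node. So two strands cross at no more than one node, and there they cross at most once. The result is therefore an arrangement of $\Phi$. At the node where it is completed, a strand is exchanged fewer than $2w$ times in each list. Hence $\operatorname{cr}(\Phi)<4wk$. The construction takes $O(k^2)$ time.

For each state of the list of a node $[i,j]$, draw a *front*: a curve from gap $i$ to gap $j$ that crosses exactly the listed strands. It passes through at most $w$ black cells. These include every vertex with edges on both sides of the front.

The set of edges behind a front is empty, or comes from an earlier such set by adding one edge, or is the disjoint union of two earlier sets. These sets therefore give a branch decomposition of width at most $\max\{2,w\}$.

Give the chords of $H^+\setminus H$ weight zero. Proposition 7, applied to $H^+$, supplies lengths realizing $D$ on the graph of this or any other arrangement of $\Phi$. Since $\operatorname{cr}(\Phi)\ge k-1$, the time is $O(k\operatorname{cr}\Phi)$. Half-integrality follows from (2).

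We next prove both lower bounds for an OS realization $G$ in the fixed order. We may assume that $G$ is connected and simple.

**Edges.** By (A3), $D$ is realized by the graph of an arrangement of some template $\Psi$ with $\operatorname{cr}(\Psi)\le|E(G)|$. For $x\ne y$, the curve given by (A1) passes through
$$\tfrac12\bigl(d_\Psi(x,y)+2-\varepsilon(x)-\varepsilon(y)\bigr)$$
black cells. Each of the $n_H(x,y)+1$ disjoint paths supplied by Lemma 4 uses one of these vertices. Thus $d_\Psi\ge b_H=b_{H^+}$. Proposition 7 now gives
$$|E(G)|\ge\operatorname{cr}(\Psi)\ge|H^+|=\operatorname{cr}(\Phi).$$

**Branchwidth.** Suppose $G$ has branchwidth at most $\gamma$, where $\gamma\ge2$. We show that $w\le\gamma$.

First make $G$ 2-connected. At a cut vertex $v$, at least two angles lie between edges $vu,vu'$ leading to different components of $G-v$. Choose one that is inside the disc, and add an edge $uu'$ alongside $uvu'$. This merges two blocks.

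The branchwidth stays at most $\gamma$. To see this, take decompositions of the two blocks, subdivide the tree edges at the leaves $vu$ and $vu'$, and join the two new nodes through a node carrying the leaf $uu'$. (A block with one edge is simply a leaf.) Old orders do not grow, and the new orders are at most two.

A 2-connected plane graph has an optimal branch decomposition in which every separation is given by a simple closed curve that meets the graph only in vertices and visits each face at most once [ST, DPBF]. Each such separation splits the edges of the outer cycle into at most two arcs.

Let $e_i$ be the outer edge leaving $t_i$ anticlockwise. Restricting the tree to the leaves $e_1,\dots,e_k$ gives a cubic tree all of whose splits are cyclic intervals. It is thus the dual tree of a triangulation of the gap polygon. For each diagonal, at most $\gamma$ vertices meet all paths between terminals on opposite sides. By Lemma 4, its load is at most $\gamma$.

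**Other orders.** Fix one terminal, and for each chord of $D$ take the side that avoids it. Kalmanson orders correspond to the linear orders of the other terminals in which all these sets are consecutive. By the PQ-tree theorem [BL], any two such orders are related by reversals of intervals, each nested with or disjoint from every one of these sets.

The two gaps $i,j$ bounding such an interval are separated by no chord of $D$, so $d_\Phi(2i,2j)=2$. By (A1), a curve between them meets our graph in just one vertex. Reflecting one side of the curve gives an OS drawing of the same weighted graph in the new order.

The reversal can be undone in the same way. So both minima are the same in every Kalmanson order, and Theorem 2 follows. ∎

## 7. Proof of Theorem 1

**(1)⇒(2).** An outerplanar realization is an OS realization and has no $K_4$ minor.

**(2)⇒(3), for every Kalmanson order.** Let $G$ realize $D$ and have no $K_4$ minor. We induct on $k$. The case $k=3$ is trivial.

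Suppose some diagonal is crossed by no chord of $D$. It cuts the polygon into two smaller polygons. Each is the gap polygon of the restriction of $D$ to the terminals on that side and one further terminal. The graph $G$ realizes this restriction, and every chord of $D$ in the smaller polygon is a chord of the restriction. No other chord of $D$ crosses a diagonal of the smaller polygon. So the two triangulations given by induction combine to give the required one.

Now suppose $k\ge4$ and every diagonal is crossed. Break ties between shortest paths by a small generic perturbation, and let $P_i$ be the chosen path from $t_i$ to $t_{i+1}$. By Lemma 4, $P_i$ and $P_j$ are disjoint when gaps $i$ and $j$ are distinct and nonadjacent. The intersections $R_i=P_{i-1}\cap P_i$ are therefore pairwise disjoint paths, and $R_i$ meets no other $P_j$.

Contract each $R_i$ to $t_i$. The paths $P_i$ become arcs $C_i$ of a cycle $C$. A *$C$-path* is a path with both ends on $C$ and no inner vertex or edge on $C$. No two $C$-paths have alternating ends. If two such paths were disjoint, they would form a subdivision of $K_4$ with $C$. If they met, a connected subgraph disjoint from $C$ would have three neighbours on $C$, again giving a $K_4$ minor.

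Assign each vertex of $C_i-t_{i+1}$ to gap $i$. The diagonals defined by the ends of $C$-paths do not cross, so they extend to a triangulation.

Suppose a diagonal $ij$ of this triangulation is crossed by two disjoint chords of $D$. By Lemma 4, a path between terminals on opposite sides of $ij$ avoids $P_i\cup P_j$. After contraction it still avoids $C_i\cup C_j$. Its image therefore contains a $C$-path between the two components of $C-(C_i\cup C_j)$. This defines a diagonal of the triangulation that crosses $ij$, a contradiction.

**(3)⇒(1), and the algorithm.** Condition (3) says that $w(D)\le2$, which Proposition 9 tests in $O(k^2)$ time.

In the construction of Section 6, every cell meets a front. When $w\le2$, a front runs between two gaps and crosses at most four strands. So every black cell is adjacent to the white cell of a gap, and every vertex lies on the outer face. The graph has the least possible number $m<8k$ of edges. Its lengths take $O(km)=O(k^2)$ time.

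**Optimality.** Let $k\ge5$. The metric with all distances $2$ is realized by a star. Raising any one distance $D(s,t)$ to $3$ gives a metric with no Kalmanson order, because (1) would force $\{s,t\}$ to alternate with every pair of other terminals. So a correct algorithm must read all $\binom k2$ distances of the star metric. ∎

## 8. Proof of Theorem 3

Push $G$ into the open disc, and join each terminal to its boundary point by a *leg*, a curve that otherwise avoids $G$ and the other legs.

Let $A=\{t_p,\dots,t_q\}$ be a cyclic interval with $p\ne q$. The path $P_A=P_{t_pt_q}$, with its two legs, cuts the disc into two sides. When it is directed from $t_p$ to $t_q$, the boundary arc of $A$ is on its right. Let $U(A)$ be the set of vertices on the closed right side. For $A=\{t\}$ put $P_A=P_{tt}$ and $U(A)=\{t\}$.

Two designated paths that meet do so in one subpath. Hence a designated path that leaves a closed side of $P_A$ never returns to it.

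**(a)** For each chord $c$ of $D$, choose one of its sides $A_c\subset T$. Define
$$\ell(uv)=\sum_{c:\ |\{u,v\}\cap U(A_c)|=1}\mu(c).\tag{6}$$

If $s,t\notin A_c$, then $P_{st}$ is disjoint from $P_{A_c}$, by Lemma 4(a) and the hypothesis. So $P_{st}$ avoids $U(A_c)$. In particular, $U(A_c)\cap T=A_c$. If $s\in A_c$, then $P_{st}$ starts in $U(A_c)$ and never re-enters it after leaving.

Thus $P_{st}$ crosses the cut of $U(A_c)$ exactly $\delta_c(s,t)$ times, and every $s$–$t$ path crosses it at least that often. Summing over $c$ proves (a).

**(b) Necessity.** Repelling pairs have disjoint paths by Lemma 4. Conversely, let $P_{st}$ and $P_{uv}$ be disjoint, with $s,t,u,v$ named in cyclic order. The paths $P_{su}$ and $P_{tv}$ meet. Switching them gives intersecting $s$–$t$ and $u$–$v$ walks of total length $D(s,u)+D(t,v)$. If the pairs did not repel, both walks would be shortest, contradicting uniqueness.

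**Sufficiency.** Edges on no designated path can be given length greater than $\max D$, so we delete them. Let $\ell$ be the average of (6) over all choices of sides. We first show that, under $\ell$, each $P_{st}$ is the only shortest simple $s$–$t$ path.

Otherwise there is a *lens*: a cycle formed by a subpath $\sigma$ of a designated path and another path $\tau$ with the same ends and the same length. Choose a lens enclosing the fewest faces, and subject to this with the most edges in $\sigma$. Since $\tau$ is a shortest path, minimality gives the following.

> (∗) No subpath of a designated path runs through the interior of the lens between two vertices of $\tau$.

Direct $\sigma$ from $u$ to $v$ so that the lens is on its left. Choose $A=\{t_p,\dots,t_q\}$ as large as possible so that $P=P_A$ contains $\sigma$ in this direction.

Let $uu'$ be the first edge of $\tau$. By (∗), $P$ does not reach $u$ from the interior of the lens. Nor does it reach $u$ along $u'u$, since that edge could then be moved from $\tau$ to $\sigma$. So $uu'$ leaves $P$ to the left. This edge lies on a designated path, so $u'\notin P$. Hence $u'\notin U(A)$.

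In particular $A\ne T$, since otherwise all designated paths would lie in $U(A)$. Also $A$ is not a side of a chord of $D$. If it were, $\tau$ would cross the cut of $U(A)$ at least twice and $\sigma$ would not cross it. Every other cut used in $\ell$ is crossed at most once by $\sigma$, and so at least as often by $\tau$. This would make $\tau$ longer than $\sigma$.

By (1) and (2), the pairs $(t_p,t_q)$ and $(t_{p-1},t_{q+1})$ therefore do not repel. By hypothesis, $P'=P_{t_{p-1}t_{q+1}}$ meets $P$. Let $z$ be any common vertex.

By planarity, $P_{t_{p-1}t_q}$ meets $P[t_p,z]\cup P'[z,t_{q+1}]$. It shares the end $t_q$ with $P$ and the end $t_{p-1}$ with $P'$, so in either case it contains $z$. Hence it contains $P[z,t_q]$. By maximality of $A$, the vertex $z$ comes strictly after $u$ on $P$. Symmetrically, it comes strictly before $v$.

So $P\cap P'$ consists of inner vertices of $\sigma$. The path $P'$ stays on the closed left side of $P$, and no leg enters the lens. Therefore $P'$ leaves $P$ into the lens in both directions, and must reach $\tau$ in both. The part of $P'$ between these two first contacts with $\tau$ forms, with a subpath of $\tau$, a smaller lens. This contradiction proves uniqueness under $\ell$.

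It remains to make the lengths positive. Add a small positive constant to every length, obtaining $\ell_0$. The designated paths remain uniquely shortest. Let $D_0$ be the resulting terminal metric, which is Kalmanson for the same order.

Pairs that repel for $D_0$ have disjoint designated paths, so they repel for $D$. By (2), every chord of $D_0$ is then a chord of $D$. For small $\theta>0$, the function $D-\theta D_0$ thus has nonnegative chord weights, supported on the chords of $D$.

Let $\ell_1$ be given by (6) with these weights. The lengths $\ell_1+\theta\ell_0$ are positive, realize $D$, and make every designated path uniquely shortest. ∎
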